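\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title{Killing Tensors and Hyperbolic Rank Rigidity Without Conjugate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves a hyperbolic rank rigidity theorem that assumes no bound on the curvature. Let $M$ be a compact, real analytic Riemannian manifold with no conjugate points and no nontrivial Killing tensors. The last condition holds if $M$ is nonpositively curved of rank 1, if the geodesic flow is transitive, or if $\pi_1(M)$ is Gromov hyperbolic. Suppose that a positive measure set of geodesics carry a parallel normal field whose sectional curvature with the geodesic is constant on some time interval. The constant may depend on the geodesic. We prove that $M$ is real hyperbolic if its dimension is odd, and complex hyperbolic if it is K\"ahler of odd complex dimension. For analytic metrics this replaces nonpositive curvature by the absence of conjugate points in the odd dimensional case of a theorem of Constantine. The main step is a removable singularity theorem for algebraic line fields that are parallel along geodesics.
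\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Rank rigidity theorems recognize locally symmetric spaces by special vector fields along their geodesics. Ballmann \cite{Ballmann} and Burns and Spatzier \cite{BS} showed that a compact, nonpositively curved manifold with irreducible universal cover is locally symmetric if every geodesic has a nonzero parallel normal Jacobi field. Hamenst\"adt \cite{Ham} reached the same conclusion for compact manifolds with $K\le -1$ in which every geodesic has a Jacobi field making curvature $-1$ with it. Connell, Nguyen and Spatzier \cite{CNS} did so for $-1\le K\le -1/4$.

In these results the special value of the curvature is extremal, so the fields are eigenvectors of the Jacobi operator. Constantine \cite{Con} allowed a value that is not extremal. His theorem concerns a compact, rank 1, nonpositively curved manifold in which every geodesic carries a parallel field making sectional curvature $-a^2$ with it. It asserts that the curvature is constant if the dimension is odd, or if the curvature is $(.93)^2$-pinched. The proof uses the frame flow. Later work on that flow, by Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS} and by Zhang and Zhang \cite{ZZ}, relaxes the pinching to strict $1/4$-pinching. In dimension three Lin \cite{Lin} removed the curvature assumption entirely, for all complete manifolds of finite volume. To our knowledge, the published results of this kind in higher dimensions all assume nonpositive curvature.

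Here we treat manifolds without conjugate points. These may have curvature of both signs \cite{Gulliver}, and the stable and unstable foliations of the frame flow are not available for them. Call a parallel unit normal field $w(t)$ along a geodesic $\gamma$ \emph{distinguished} if $K(w(t),\dot\gamma(t))$ is constant on some open interval of times. Recall that a \emph{Killing tensor} is a first integral of the geodesic flow which is a homogeneous polynomial on each tangent space. It is \emph{trivial} if it is constant on the unit tangent bundle $T^1M$.

\begin{mainthm}
Let $M$ be a compact, real analytic Riemannian manifold of dimension $n\ge 3$ with no conjugate points and no nontrivial Killing tensors. Suppose that the unit vectors whose geodesics carry a distinguished field form a set of positive Liouville measure.
\begin{enumerate}
\item[(a)] If $n$ is odd, then $M$ has constant negative curvature.
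\item[(b)] If $M$ is K\"ahler and $n/2$ is odd, then $M$ has constant negative holomorphic sectional curvature.
\end{enumerate}
\end{mainthm}

The curvature of a distinguished field may have either sign and may vary from one geodesic to another. The field need not be an eigenvector of the Jacobi operator. On the other hand we assume analyticity, so Theorem 1 does not contain the smooth case of \cite{Con}. It also leaves open the general even dimensional case. Section \ref{sec:conclusion} discusses these limits.

The condition on Killing tensors plays the part of the rank 1 hypothesis. It can be checked from topology, from dynamics or from curvature, and each way gives a corollary.

\begin{cor}
Let $M$ be a compact manifold of odd dimension $n\geq 3$ with Gromov hyperbolic fundamental group, for instance one that admits a negatively curved metric. If an analytic metric on $M$ has no conjugate points and has distinguished fields along a positive measure set of geodesics, then it has constant negative curvature.
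\end{cor}

\begin{cor}
Let $M$ be a compact, analytic manifold of odd dimension $n\ge3$ without conjugate points. If a single geodesic which is dense in $T^1M$ carries a distinguished field, then $M$ has constant negative curvature.
\end{cor}

\begin{cor} \emph{(compare with Constantine \cite{Con})}
Let $M$ be a compact, analytic, nonpositively curved manifold of odd dimension $n\ge3$ with irreducible universal cover. If a positive measure set of geodesics carry distinguished fields, then $M$ is locally symmetric. If moreover $M$ has rank 1, then its curvature is constant.
\end{cor}

The main tool is the following theorem, which holds in every dimension. A \emph{polynomial section} of a tensor bundle $E$ assigns to $v\in T_xM$ an element of $E_x$, as a homogeneous polynomial in $v$ with coefficients analytic in $x$. We write $X$ for the covariant derivative along the geodesic flow.

\begin{thmtwo}
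Let $M$ be a compact, analytic manifold without conjugate points. Let $\Delta\not\equiv0$ be a polynomial section of a tensor bundle such that $\Delta(v)$ and $X\Delta(v)$ are linearly dependent for all $v$. Then near each point of $M$ there is a factorization $\Delta=c\Lambda$ into polynomial sections, with $c$ scalar and $X\Lambda=0$. The local sections $\Lambda$ can be chosen to agree up to sign on overlaps.
\end{thmtwo}

In particular $|\Lambda|^2$ is a Killing tensor on $M$. If it is trivial, then $\Lambda$ has no zeros on $T^1M$, and the line field spanned by $\Delta$ extends across the zeros of $\Delta$. Taking $\Delta$ with values in $\R^2$ shows also that a first integral which is a quotient of two scalar polynomial sections of equal degree is a quotient of two Killing tensors. For general metrics this is false even locally \cite{AHT}.

The proof of Theorem 1 runs as follows. The derivatives of the Jacobi operator along the geodesic of $v$ span a space $\W_v$ of quadratic forms on $v^\perp$, whose common zeros give the distinguished fields. This space is parallel along geodesics and depends rationally on $v$, but it may have singularities. Theorem 2, proved in Section \ref{sec:remove}, removes them. In Section \ref{sec:group} we deduce that the symmetry group of $\W_v$ is a structure group for the tangent bundle of a sphere. It then takes the place of the transitivity group in \cite{Con}, and the topological argument of Brin and Gromov \cite{BG} applies to it. Section \ref{sec:integrals} proves the corollaries, and Section \ref{sec:typical} determines $\W_v$ for almost every $v$.

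Two other ideas are borrowed. The scalar equation $Xh=\lambda h$ of Section \ref{sec:remove} defines Darboux polynomials, or relative Killing tensors \cite{AHT, Krug}. To show that $\lambda$ is closed we use the Riccati argument of Hopf \cite{Hopf} and Green \cite{Green}, in the form in which it enters the Pestov identity for 1-forms (see \cite{DS}). The new point is that this argument applies to the singular function $\log h$. Killing tensors have also been extracted from the derivatives of the Jacobi operator by Jentsch \cite{Jentsch}, in a different setting.

%%%%%%%%%%%%%%%%%%%%%%

\section{Notation and background} \label{sec:background}

\subsection{Notation}

The following notation is used throughout.

\begin{itemize}
\item $M$: a compact, connected, real analytic Riemannian manifold of dimension $n\ge2$, without boundary and without conjugate points. Its universal cover is $\tilde M$.
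\item $S_x$: the unit sphere of $T_xM$. The measure on $T^1M$ is always the Liouville measure.
\item $g_t$: the geodesic flow, and $\gamma_v$ the geodesic with initial velocity $v$.
\item $R_v=R(\cdot,v)v$: the Jacobi operator. Thus $K(w,v)=\langle R_vw,w\rangle$ for orthonormal $v,w$.
\item $X$, or a prime: the covariant derivative along the geodesic flow.
\item $\nabla^Hu,\nabla^Vu\in v^\perp$: the horizontal and vertical gradients of a function $u$ on $T^1M$. For a variation $\gamma_s$ through unit speed geodesics with normal Jacobi field $J$,
\[\partial_s u(\dot\gamma_s(t))\big|_{s=0}=\langle\nabla^Hu,J(t)\rangle+\langle\nabla^Vu,J'(t)\rangle .\]
\item $\Sym(V)$: the symmetric operators on a Euclidean space $V$, and $\Sym_0(V)$ the traceless ones.
\item $\Oo_x$: the ring of germs at $x$ of real analytic functions on $M$.
\end{itemize}

A tensor bundle is a bundle associated to the orthonormal frame bundle by an orthogonal representation of $O(n)$, with the Levi-Civita connection. If $P$ is a polynomial section of degree $d$, then $XP(v)=(\nabla_vP)(v)$ is a polynomial section of degree $d+1$. For us a Killing tensor is a scalar polynomial section $h$ with $Xh=0$.

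\subsection{Background}

For $v\in T^1M$, $T>0$ and $e\in v^\perp$, put $U_T(v)e=J'(0)$, where $J$ is the Jacobi field along $\gamma_v$ with $J(0)=e$ and $J(T)=0$. The operator $U_T(v)$ is symmetric and continuous in $v$.

\begin{thm} \label{thm:green}
\emph{(Green \cite{Green}, see also \cite{Eb73})} As $T\to\infty$, the operators $U_T(v)$ increase to a limit $U(v)$. The field $U$ is measurable and bounded on $T^1M$, is smooth along orbits, and satisfies $U'+U^2+R_v=0$.
\end{thm}

We use two standard consequences of the Weierstrass preparation theorem. First, if $\rho\not\equiv 0$ is analytic on a connected manifold, then $\log|\rho|$ is locally integrable. In particular the zero set of $\rho$ has measure zero. Second, $\Oo_x$ is a unique factorization domain. By Gauss's lemma, so is every polynomial ring over it.

The next lemma is a form of the usual commutation relations on $T^1M$.

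\begin{lemma} \label{lemma:jacobi}
Let $u$ be a smooth function on an open subset of $T^1M$, and suppose that $Xu(v)=\lambda(v)$ for a smooth 1-form $\lambda$ on the base. Define $\lambda^\perp,\sigma\in v^\perp$ by $\langle\lambda^\perp,e\rangle=\lambda(e)$ and $\langle\sigma,e\rangle=d\lambda(e,v)$ for $e\in v^\perp$. Then $\zeta=\nabla^Vu$ satisfies
\[\zeta'=\lambda^\perp-\nabla^Hu,\qquad \zeta''+R_v\zeta=-\sigma .\]
\end{lemma}

\begin{proof}
Take a variation $\gamma_s$ with normal Jacobi field $J$ and differentiate the identity $\partial_tu(\dot\gamma_s)=\lambda(\dot\gamma_s)$ in $s$. We have $\partial_s\lambda(\dot\gamma_s)=\partial_t\lambda(J)+d\lambda(J,\dot\gamma)$. With $\beta=\nabla^Hu-\lambda^\perp$ this gives
\[\langle\sigma,J\rangle=\frac{d}{dt}\big(\langle\beta,J\rangle+\langle\zeta,J'\rangle\big)=\langle\beta'-R_v\zeta,J\rangle+\langle\beta+\zeta',J'\rangle .\]
At any given time $J$ and $J'$ are arbitrary normal vectors. Hence $\beta=-\zeta'$ and $\beta'-R_v\zeta=\sigma$.
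\end{proof}

\subsection{A dynamical lemma}

The fields we meet need not be square integrable, so we cannot integrate by parts along the flow. The ergodic theorem serves instead.

\begin{lemma} \label{lemma:hopf}
Let $\G\subset T^1M$ be open, flow invariant and of full measure. Let $\zeta(v),\sigma(v)\in v^\perp$ be smooth on $\G$, with $\zeta''+R_v\zeta=-\sigma$. Suppose that $\langle\sigma,\zeta\rangle$ is integrable and has integral zero. Then $\zeta'=U\zeta$ almost everywhere, and $\sigma=0$ on $\G$.
\end{lemma}

\begin{proof}
Put $\eta=\zeta'-U\zeta$ and $\Phi=\langle\eta,\zeta\rangle$. The Riccati equation and the symmetry of $U$ give
\begin{equation} \label{eq:eta}
\eta'=-\sigma-U\eta,\qquad \Phi'=|\eta|^2-\langle\sigma,\zeta\rangle .
\end{equation}
Let $A=\min(|\eta|^2,1)$. For $v\in\G$ and $T>0$,
\[\frac1T\int_0^TA(g_tv)\,dt\le\frac1T\int_0^T\langle\sigma,\zeta\rangle(g_tv)\,dt+\frac{\Phi(g_Tv)-\Phi(v)}{T}.\]
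The function $\Phi$ is measurable and finite on $\G$, and $\Phi\circ g_T$ has the same distribution as $\Phi$. So the last term tends to zero in measure, and therefore almost everywhere along some sequence $T_k\to\infty$. By Birkhoff's theorem the other two terms converge almost everywhere, to functions with integrals $\int A$ and $\int\langle\sigma,\zeta\rangle=0$. Thus $\int A\le0$, and $\eta=0$ almost everywhere.

Since $\eta$ is continuous along orbits, it vanishes identically on almost every orbit. By (\ref{eq:eta}), $\sigma=0$ almost everywhere, and so everywhere on $\G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Removing the singularities} \label{sec:remove}

In this section we prove Theorem 2. Let $\Delta$ be as in its statement, with values in $E$. Near a point $x$ we choose analytic orthonormal frames of $TM$ and $E$. The components of a polynomial section are then elements of $\Oo_x[v]=\Oo_x[v_1,\dots,v_n]$. Since $M$ is connected, the germ of $\Delta$ is nonzero at every $x$.

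\subsection{Local factorization}

\begin{lemma} \label{lemma:factor}
Every $x\in M$ is the center of a ball $B$ such that the following hold on a slightly larger ball.
\begin{enumerate}
\item[(i)] $\Delta=c\Lambda$ for polynomial sections $c$ and $\Lambda$, with $c$ scalar.
\item[(ii)] $X\Lambda=\frac12\lambda\Lambda$ for an analytic 1-form $\lambda$.
\item[(iii)] For each $i$ there are polynomials $b_{ij}$ in $v$, with analytic coefficients, such that $\rho_i=\sum_jb_{ij}\Lambda_j$ is not identically zero and does not involve $v_i$.
\end{enumerate}
If $(B,\Lambda)$ and $(\hat B,\hat\Lambda)$ are two such choices, then $\hat\Lambda=k\Lambda$ for a nowhere vanishing analytic function $k$ on $B\cap\hat B$.
\end{lemma}

\begin{proof}
Let $c$ be a greatest common divisor in $\Oo_x[v]$ of the components of $\Delta$, and put $\Lambda=\Delta/c$. Factors of homogeneous polynomials are homogeneous, so (i) holds. The components $\Lambda_j$ have no common factor.

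By the Leibniz rule, $0=\Delta\wedge X\Delta=c^2\,\Lambda\wedge X\Lambda$. Hence $X\Lambda=(p/q)\Lambda$ with $p,q\in\Oo_x[v]$ coprime. Then $q$ divides every $\Lambda_j$, so it is a unit. Comparing degrees, $p/q$ is linear in $v$. This is (ii).

Let $L$ be the fraction field of the ring of polynomials over $\Oo_x$ in the variables other than $v_i$. By Gauss's lemma the $\Lambda_j$ have no common factor in the principal ideal domain $L[v_i]$, so they generate the unit ideal. Clearing denominators gives (iii). Only finitely many germs are involved, and the identities hold on any ball on which all of them are defined.

Now let $y\in B\cap\hat B$, and let $F$ be the fraction field of $\Oo_y$. A common factor of the $\Lambda_j$ in $F[v]$ divides every $\rho_i$, so it involves none of the variables and is a unit. The same holds for $\hat\Lambda$. Thus $c$ and $\hat c$ are both greatest common divisors in $F[v]$ of the components of $\Delta$. It follows that $\hat\Lambda=(a/b)\Lambda$, where $a,b\not\equiv0$ are analytic on a small ball about $y$. On the dense set where $ab\ne0$, (ii) gives
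\[\hat\lambda-\lambda=2\,d\log|a/b| .\]
So $\hat\lambda-\lambda$ is closed, and equals $2\,d\psi$ on the small ball for an analytic function $\psi$. Then $a=Cbe^\psi$ on some open set, with $C\neq 0$ constant, and by analyticity on the whole ball. Hence $k=a/b=Ce^{\psi}$ is analytic and nonzero near $y$.
\end{proof}

Cover $M$ by finitely many such balls, and put $h=|\Lambda|^2$ over each of them. Then
\begin{equation} \label{eq:relative}
Xh=\lambda h .
\end{equation}
On overlaps $\hat h=k^2h$ and $\hat\lambda=\lambda+d\log k^2$. Therefore the set $\G=\{h>0\}\subset T^1M$, the field $\zeta=\nabla^V\log h$ on $\G$, and the 2-form $\omega=d\lambda$ on $M$ are globally defined. The set $\G$ is open and has full measure, and it is flow invariant by (\ref{eq:relative}). Lemma \ref{lemma:jacobi}, applied to $u=\log h$, gives
\begin{equation} \label{eq:zeta}
\zeta''+R_v\zeta=-\sigma\quad\text{on }\G,\qquad\text{where }\langle\sigma(v),\cdot\,\rangle=\omega(\,\cdot\,,v).
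\end{equation}

\subsection{Integrability}

The logarithmic gradient of a nonnegative polynomial need not be integrable, as $v_1^2$ shows. Part (iii) of Lemma \ref{lemma:factor} excludes this behavior.

\begin{lemma} \label{lemma:L1}
The field $\zeta$ is integrable on $T^1M$, and $\int\langle\sigma,\zeta\rangle=0$.
\end{lemma}

\begin{proof}
Fix one ball $B$ and an index $i$, and let $d$ be the degree of $h$. On $\bar B\times[-1,1]^n$ we have $h\le C$ and, by (iii), $\rho_i^2\le Ch$ for some constant $C$. Fix the base point and the variables other than $v_i$, at values where $\rho_i\ne0$. As a function of $v_i\in[-1,1]$, the polynomial $h$ takes values in $[\rho_i^2/C,\,C]$. It is either constant or has at most $d$ intervals of monotonicity. Hence
\[\int_{-1}^1\Big|\frac{\partial\log h}{\partial v_i}\Big|\,dv_i\le d\,\log\frac{C^2}{\rho_i^2}.\]
The right side is integrable in the remaining variables, because $\rho_i$ is analytic and not identically zero. So the gradient of $\log h$ in $v$ is integrable on $B\times[-1,1]^n$. This gradient is homogeneous in $v$, so in polar coordinates we see that it is integrable on $T^1B$. Its part tangent to the spheres is $\zeta$.

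The field $\sigma$ is bounded, so $\langle\sigma,\zeta\rangle$ is integrable. On each $S_x$ the field $\sigma$ is given by a skew linear map, and is thus divergence free. For $\varepsilon>0$ it follows that
\[0=\int_{S_x}\langle\sigma,\nabla^V\log(h+\varepsilon)\rangle=\int_{S_x\cap\G}\frac{h}{h+\varepsilon}\langle\sigma,\zeta\rangle .\]
For almost every $x$ we may let $\varepsilon\to0$ by dominated convergence. Integrating over $x$ completes the proof.
\end{proof}

\subsection{Proof of Theorem 2}

By (\ref{eq:zeta}) and Lemma \ref{lemma:L1}, Lemma \ref{lemma:hopf} applies. It gives $\omega=0$, and $\zeta'=U\zeta$ almost everywhere. On each ball we can now write $\lambda=d\phi$. Replace $\Lambda$ by $e^{-\phi/2}\Lambda$ and $c$ by $e^{\phi/2}c$. This leaves $\zeta$ unchanged and makes $X\Lambda=0$.

It remains to normalize the local sections so that they agree up to sign. Since $\lambda$ is now zero, Lemma \ref{lemma:jacobi} gives $\zeta'=-\nabla^H\log h$. Thus $\nabla^Hh=-U\nabla^Vh$ almost everywhere on $T^1B$. As $U$ is bounded, continuity yields
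\begin{equation} \label{eq:cone}
|\nabla^Hh|\le C\,|\nabla^Vh|\qquad\text{everywhere on }T^1B .
\end{equation}

Identify $T^1B$ with $B\times S^{n-1}$ by the frame, and let $m(x)=\max_vh(x,v)$. This function is locally Lipschitz. If the maximum at $x$ is attained at $v$, then $\nabla^Vh=0$ at $(x,v)$. By (\ref{eq:cone}) and $Xh=0$, the whole differential of $h$ vanishes there. Since $m(y)\ge h(y,v)$ with equality at $y=x$, we get $dm=0$ wherever $m$ is differentiable. So $m$ is a positive constant on $B$.

Multiply each $\Lambda$ by a constant so that $m=1$. On an overlap the relation $\hat h=k^2h$ now forces $k=\pm1$. \qed

%%%%%%%%%%%%%%%%%%%%%%

\section{The symmetry group and distinguished fields} \label{sec:group}

In this section $n\ge3$ and all Killing tensors of $M$ are trivial.

\subsection{The symmetry group}

Let $P=(P_1,\dots,P_l)$ be a list of polynomial sections of tensor bundles, defined on all of $M$, with $XP_j=0$. For $v\in S_x$ let $H_v$ be the group of linear isometries of $T_xM$ that fix $v$ and every $P_j(v)$.

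\begin{prop} \label{prop:reduction}
For every $v\in S_x$ the structure group of $TS_x$ reduces to $H_v$.
\end{prop}

\begin{proof}
In an orthonormal frame, $(u,P(u))$ becomes a point of a fixed representation of $O(n)$. Let $p$ be an invariant polynomial on this representation, homogeneous in each summand. Then $p(u,P(u))$ is a scalar polynomial section. It is constant along geodesics because $u$ and $P(u)$ are parallel. So it is a Killing tensor, and is constant on $T^1M$. Such polynomials separate the orbits of a compact group. Hence for every $u\in S_x$ some isometry of $T_xM$ carries $(v,P(v))$ to $(u,P(u))$.

Consider the compact set
\[Q=\{g\in O(T_xM): P(gv)=gP(v)\}.\]
We have shown that $g\mapsto gv$ maps $Q$ onto $S_x$, and its fibers are the cosets $gH_v$. So $Q/H_v$ is homeomorphic to $S_x$. The bundle $O(T_xM)\to O(T_xM)/H_v$ is locally trivial, and therefore so is its restriction $Q\to S_x$. Thus $Q$ is a principal $H_v$-subbundle of the orthonormal frame bundle $O(T_xM)\to S_x$ of the sphere.
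\end{proof}

The next statement is the topological argument of Brin and Gromov \cite{BG}. We include its short proof.

\begin{prop} \label{prop:transitive}
\emph{(a)} If $n$ is odd, then $H_v$ is transitive on the unit sphere of $v^\perp$.

\emph{(b)} If $M$ is K\"ahler, $n/2$ is odd, and the complex structure $\mathsf J$ is in the list $P$, then $H_v$ is transitive on the unit sphere of $\{v,\mathsf Jv\}^\perp$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the unit sphere in question, and suppose that $H_vw\ne\Sigma$ for some $w\in\Sigma$. Choose sections $s_+$ and $s_-$ of $Q$ over the two closed hemispheres of $S_x$. On the equator $s_+=s_-\theta$, where $\theta$ is continuous with values in $H_v$. The map $\theta w$ from the equator to $\Sigma$ is not onto, so it extends to a continuous map $\tilde w$ from the lower hemisphere to $\Sigma$. Then $s_+w$ and $s_-\tilde w$ fit together to give a unit vector field on $S_x$.

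In case (a) this is impossible, since $S_x$ has even dimension. In case (b) the elements of $Q$ commute with $\mathsf J$, so the field is orthogonal to the field $u\mapsto\mathsf Ju$. But a sphere of dimension $4k+1$ does not have two everywhere independent vector fields \cite{Adams}.
\end{proof}

\subsection{The span of the curvature}

The Jacobi operator is a polynomial section of $\Sym(TM)$, and so is each of its derivatives $R^{(j)}=X^jR$. For $v\in T^1M$ these operators annihilate $v$, and we set
\[\W_v=\operatorname{span}\{R^{(j)}_v: j\ge1\}\subset\Sym(v^\perp),\qquad r=\max_v\dim\W_v .\]
If $w(t)$ is a parallel unit normal field along $\gamma_v$, then $K(w(t),\dot\gamma_v(t))$ is analytic in $t$. Its $j$th derivative at $0$ is $\langle R^{(j)}_vw,w\rangle$, where $w=w(0)$. Therefore
\begin{equation} \label{eq:null}
w(t)\text{ is distinguished}\iff\langle Aw,w\rangle=0\text{ for all }A\in\W_v .
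\end{equation}
Let $D\subset T^1M$ be the set of $v$ for which such a $w$ exists. It is flow invariant, and it is closed by (\ref{eq:null}) and the continuity of each $R^{(j)}$.

\begin{prop} \label{prop:preserves}
Suppose that $r\ge1$. There is a polynomial section $P_0$ on $M$, with $XP_0=0$, such that the following holds for almost every $v$. The space $\W_v$ has dimension $r$, and it is preserved by every isometry that fixes $P_0(v)$.
\end{prop}

\begin{proof}
Choose $j_1,\dots,j_r\geq 1$ so that the polynomial section
\[\Delta=R^{(j_1)}\wedge\dots\wedge R^{(j_r)}\]
of $\bigwedge^r\Sym(TM)$ is not identically zero. By the Leibniz rule, both $\Delta(v)$ and $X\Delta(v)$ lie in $\bigwedge^r\W_v$, which has dimension at most one. So Theorem 2 applies, and $P_0=\Lambda\otimes\Lambda$ is defined on all of $M$ and satisfies $XP_0=0$.

For almost every $v$ we have $\Delta(v)\ne0$, and then $\Lambda(v)$ spans $\bigwedge^r\W_v$. An isometry fixing $P_0(v)$ preserves this line, and hence preserves $\W_v$.
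\end{proof}

\subsection{Proof of the main theorem}

We now assume that $D$ has positive measure. It is enough to show that the sectional curvature, respectively the holomorphic sectional curvature, is constant. Indeed, a positive constant would produce conjugate points. If the constant were zero, the holonomy group $\Gamma$ would be finite by Bieberbach's theorem. For $e\ne0$ the polynomial $\prod_{g\in\Gamma}\langle v,ge\rangle^2$ would then define a nontrivial Killing tensor.

\begin{proof}[Proof of Theorem 1(a)]
Suppose that $r\ge1$, and form the groups $H_v$ from $P_0$. Choose $v\in D$ for which the conclusion of Proposition \ref{prop:preserves} holds. The unit vectors $w\in v^\perp$ satisfying (\ref{eq:null}) form a nonempty $H_v$-invariant set. By Proposition \ref{prop:transitive}(a) this set is the whole unit sphere of $v^\perp$. So $\W_v=0$, which contradicts $\dim\W_v=r$.

Thus $r=0$, and $XR=0$. Now form the groups $H_v$ from the section $R$ itself. Proposition \ref{prop:transitive}(a) shows that $R_v$ is a multiple of the identity on $v^\perp$. Its trace is a Killing tensor, so the multiple does not depend on $v$.
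\end{proof}

\begin{proof}[Proof of Theorem 1(b)]
Write $\Hol(v)=\langle R_v\mathsf Jv,\mathsf Jv\rangle$ for the holomorphic sectional curvature. Suppose first that $\mathsf J\dot\gamma_v$ is distinguished for a positive measure set of $v$, as is the case if $r=0$. Then the analytic function $X\Hol$ vanishes identically. So $\Hol$ is a Killing tensor and is constant.

Otherwise $r\ge1$, and for a positive measure set of $v$ there is a vector
\[w=\cos\alpha\;\mathsf Jv+\sin\alpha\;u,\qquad\sin\alpha\ne0,\]
satisfying (\ref{eq:null}), where $u$ is a unit vector in $V_v=\{v,\mathsf Jv\}^\perp$. Form the groups $H_v$ from $(\mathsf J,P_0)$. By Propositions \ref{prop:transitive}(b) and \ref{prop:preserves}, for almost every such $v$ we may replace $u$ by any unit vector of $V_v$. Adding the equations (\ref{eq:null}) for $u$ and $-u$, we find that $\langle R^{(1)}_vu,u\rangle$ is independent of $u$.

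Let $\Pi(v)=|v|^2I-v\otimes v-\mathsf Jv\otimes\mathsf Jv$, and consider the polynomial section
\[Y=(n-2)\,\Pi R\,\Pi-\tr(\Pi R)\,\Pi .\]
For unit $v$ it is a multiple of the traceless part of the compression of $R_v$ to $V_v$. Since $X\Pi=0$, we have shown that $XY$ vanishes on a set of positive measure, and hence identically. Proposition \ref{prop:transitive}(b), applied to $(\mathsf J,Y)$, now gives $Y=0$. So there is a function $\mu$ with $K(u,v)=\mu(v)$ for all unit $u\in V_v$.

The rest is linear algebra. By symmetry $\mu(u)=\mu(v)$ when $u\in V_v$. The complex dimension is at least three, so any two of the spaces $V_v$ at a point $x$ have a unit vector in common. Hence $\mu$ is constant on $S_x$. For unit $u\in V_v$ the Bianchi identity gives
\[\langle R(v,\mathsf Jv)\mathsf Ju,u\rangle=K(u,v)+K(\mathsf Ju,v)=2\mu .\]
The vectors $v+u$ and $\mathsf Jv-\mathsf Ju$ lie in orthogonal complex lines, so they span a plane of curvature $\mu$. Their wedge product is
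\[(v\wedge\mathsf Jv-u\wedge\mathsf Ju)+(u\wedge\mathsf Jv-v\wedge\mathsf Ju).\]
The second summand changes sign under $\mathsf J$, so it lies in the kernel of the curvature operator. Therefore $4\mu=\Hol(v)+\Hol(u)-4\mu$. Applying this to three mutually orthogonal complex lines gives $\Hol=4\mu$ on $S_x$. By Schur's theorem for K\"ahler manifolds, $\Hol$ is constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{First integrals and the fundamental group} \label{sec:integrals}

To prove the corollaries we must rule out nontrivial Killing tensors. For compact manifolds satisfying the uniform visibility axiom this follows from Eberlein's transitivity theorem \cite{Eb72}. The direct argument below needs only a hypothesis on $\pi_1(M)$.

\begin{prop} \label{prop:asymptotic}
Let $h$ be a smooth function on $T^1M$ with $Xh=0$, lifted to $T^1\tilde M$. If two geodesics of $\tilde M$ stay at bounded distance for $t\ge0$, then $h$ takes the same value on them. If $\pi_1(M)$ is Gromov hyperbolic, then $h$ is constant.
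\end{prop}

\begin{proof}
By Lemma \ref{lemma:jacobi}, $\zeta=\nabla^Vh$ is a bounded Jacobi field along each geodesic, and $\zeta'=-\nabla^Hh$. By Lemma \ref{lemma:hopf}, $\zeta'=U\zeta$ almost everywhere.

Among the fields on $[0,T]$ with end values $\zeta(0)$ and $0$, the Jacobi field minimizes the index form. Comparing it with $(1-t/T)\zeta(t)$ gives
\[-\langle U_T\zeta,\zeta\rangle\le-\langle\zeta',\zeta\rangle+\frac1{T^2}\int_0^T|\zeta(t)|^2dt ,\]
where the inner products are taken at time $0$. So $\langle(U-U_T)\zeta,\zeta\rangle\le\sup|\zeta|^2/T$ almost everywhere. For $T\ge1$ we have $0\le U-U_T\le U-U_1$, and $U-U_1$ is bounded. A nonnegative symmetric operator $A$ satisfies $|A\zeta|^2\le\|A\|\langle A\zeta,\zeta\rangle$. Hence there is a constant $C$ with
\begin{equation} \label{eq:decay}
|\zeta'-U_T\zeta|\le C\,T^{-1/2}\qquad(T\ge1)
\end{equation}
almost everywhere, and by continuity everywhere.

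For distinct $x,y\in\tilde M$ let $f(x,y)$ be the value of $h$ on the unique geodesic from $x$ to $y$. This function is smooth. Its gradient in $x$ is $\nabla^Hh+U_T\nabla^Vh=U_T\zeta-\zeta'$, where $T=d(x,y)$, and so is bounded by (\ref{eq:decay}). The same argument for the first integral $h(-v)$ bounds the gradient in $y$. If $d(\gamma_1(t),\gamma_2(t))\le L$ for $t\ge0$, then for large $t$
\[|h(\dot\gamma_1)-h(\dot\gamma_2)|=|f(\gamma_1(0),\gamma_1(t))-f(\gamma_2(0),\gamma_2(t))|\le 2LC\,(t-2L)^{-1/2}.\]
Letting $t\to\infty$ proves the first claim.

Now let $\pi_1(M)$ be Gromov hyperbolic. By the first claim, applied to $h(v)$ and $h(-v)$, there are functions $h_+$ and $h_-$ on the Gromov boundary of $\tilde M$ with $h(v)=h_+(\gamma_v(\infty))=h_-(\gamma_v(-\infty))$. Any two distinct boundary points are joined by a geodesic \cite[III.H.3.2]{BH}, so $h_+(\xi)=h_-(\xi')$ whenever $\xi\ne\xi'$. The boundary has at least three points, because $\tilde M\cong\R^n$ has exactly one end and so $\pi_1(M)$ is not elementary. Hence $h_+$ is constant.
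\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary 1 follows from Proposition \ref{prop:asymptotic} and Theorem 1.

In Corollary 2 the dense orbit makes every Killing tensor trivial. The closed invariant set $D$ contains this orbit, so $D=T^1M$, and Theorem 1 applies.

In Corollary 3, if $M$ has higher rank then it is locally symmetric by \cite{Ballmann, BS}. If it has rank 1, let $h$ be a Killing tensor. Bounded Jacobi fields are parallel in nonpositive curvature, so $\nabla^Vh$ vanishes on the nonempty open set of rank 1 vectors. By analyticity it vanishes everywhere. Then $h$ is a function on $M$ with $Xh=0$, and is constant. Theorem 1 applies again.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{The curvature along a typical geodesic} \label{sec:typical}

A distinguished field gives one linear relation on the Jacobi operator along a geodesic. In odd dimensions other than seven our method finds all such relations. We use Leonard's theorem \cite{Leonard} that the structure group of the tangent bundle of $S^{2k}$, $k\neq3$, cannot be reduced to a proper closed subgroup of $SO(2k)$.

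\begin{prop} \label{prop:trichotomy}
Let $n\ge3$ be odd, $n\ne7$. Suppose that $M$ has no nontrivial Killing tensors and does not have constant curvature. Then for almost every $v$ we have $\W_v=\Sym_0(v^\perp)$ if $M$ is Einstein, and $\W_v=\Sym(v^\perp)$ otherwise.
\end{prop}

\begin{proof}
The second paragraph of the proof of Theorem 1(a) shows that $r\ge1$. Form the groups $H_v$ from $P_0$. Since $S_x$ is simply connected, Proposition \ref{prop:reduction} gives a reduction to the identity component of $H_v$, which is therefore $SO(v^\perp)$. So for almost every $v$ the space $\W_v$ is $\R I$, $\Sym_0(v^\perp)$ or $\Sym(v^\perp)$, according to the value of $r$.

In the first case the polynomial section
\[(n-1)|v|^2R_v-(\tr R_v)(|v|^2I-v\otimes v)\]
is annihilated by $X$. It is traceless, so it vanishes by Proposition \ref{prop:transitive}(a). Then any two planes with a common line have the same curvature, and Schur's theorem makes the curvature constant. This case is thus excluded.

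Finally, all the $R^{(j)}$ with $j\geq 1$ are traceless exactly when $\tr R_v=\mathrm{Ric}(v,v)$ is a Killing tensor. By hypothesis this happens exactly when $M$ is Einstein.
\end{proof}

In particular, for $n\ne7$ the distinguished field in Theorem 1(a) may be replaced by parallel orthonormal normal fields $w_1,\dots,w_k$, with $1\le k\le n-2$, for which $\sum_iK(w_i,\dot\gamma)$ is constant. Indeed, the projection onto their span is orthogonal to $\W_v$ but not to $\Sym_0(v^\perp)$.

%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion} \label{sec:conclusion}

We end with some comments on the hypotheses. The condition on Killing tensors cannot be dropped. In the product of a compact hyperbolic surface and a compact hyperbolic 3-manifold, every geodesic has a parallel field of curvature $-1/2$. Analyticity cannot be dropped from Theorem 1 as stated either. A small perturbation of a hyperbolic metric, supported in a small ball, satisfies all the other hypotheses.

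Compactness is needed in Theorem 2 and Corollary 3. Consider the metric
\[dt^2+\cosh^2(t-\tau(y))\,g_{\mathbb H^{n-1}}\]
on $\R\times\mathbb H^{n-1}$, where $n\ge3$ and $\tau$ is analytic, nonconstant and uniformly $C^2$-small. It is complete and negatively curved. With $\xi=\partial_t$ and $\nu=\tanh(t-\tau)$ we have $\nabla_v\xi=\nu\,(v-\langle v,\xi\rangle\xi)$, and so
\[X(v\wedge\xi)=-\nu\,dt(v)\;v\wedge\xi .\]
Thus the plane spanned by $v$ and $\xi$ is parallel along $\gamma_v$. All planes containing $\xi$ have curvature $-1$, so every geodesic has a distinguished field. However, the form $\nu\,dt$ is not closed, and the singularities at $v=\pm\xi$ cannot be removed. By the Codazzi equation these fields are in general not eigenvectors of the Jacobi operator, so the curvature is not constant. Other noncompact examples were found by Lin and Schmidt \cite{LS}.

Three questions are not settled here. The first is whether Theorem 1 holds for smooth metrics when the curvature of the field is constant along the whole geodesic. The second is whether conjugate points can be allowed when the geodesic flow is transitive. The third is whether the hypotheses of Theorem 1 imply local symmetry in every even dimension. Theorem 2 and Propositions \ref{prop:reduction} and \ref{prop:preserves} hold in those dimensions as well. But topology then allows $H_v$ to fix a normal vector, and we do not know how to show that such a vector comes from a parallel complex structure.

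\end{document}
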